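\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\p}{\mathfrak p}
\newcommand{\OO}{\mathcal O}
\newcommand{\bd}{\mathbf d}
\newcommand{\bff}{\mathbf f}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\newcommand{\RR}{\mathcal R}
\newcommand{\WW}{\mathcal W}
\newcommand{\ep}{\epsilon}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Whittaker--Shintani functions on symplectic groups]{A short proof of the formula for Whittaker--Shintani functions on symplectic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
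We give a short proof of X.~Shen's formula for the Whittaker--Shintani functions of $p$-adic symplectic groups, including their existence, uniqueness and support for every unramified parameter. The formula is read off from one linear relation on each wall of the dominant cone. No intertwining operators, $\gamma$-factors or meromorphic continuation are used. We also correct a sign assertion in the original statement.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
The Rankin--Selberg method studies the tensor $L$-function of $\mathrm{Sp}_{2n}\times\mathrm{GL}_k$ through a global integral, and at almost every place it requires the value of a local integral with unramified data. For generic representations this value is obtained in \cite{GRS} from the Casselman--Shalika formula \cite{CS}. For the Fourier--Jacobi integrals of \cite{GJRS} one needs instead a formula for Whittaker--Shintani functions. Murase and Sugano \cite{MS}, following Shintani, studied these functions for a pair of symplectic groups whose ranks differ by one. The formula in general is due to Shen \cite{Shen}.

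Shen's proof adapts \cite{CS} and the work of Kato, Murase and Sugano \cite{KMS} on orthogonal groups. It constructs a pairing of principal series, proves that the pairing is generically unique, continues it by Bernstein's theorem, computes five rank-one $\gamma$-factors against intertwining operators, and normalizes by evaluating a sum over two Weyl groups. Boisseau's treatment of unitary groups \cite{Boi} follows the same general plan. We know of no other proof of Shen's formula.

Our proof works with the function itself. Its average over an Iwahori subgroup is an exponential sum on the dominant cone, and the same expansion controls it one step outside the cone. The invariance of the function then gives a linear relation on each wall. These relations determine the coefficients of the sum up to a factor, which we find by restricting to the Jacobi group. Existence and uniqueness come from the invertibility of a square matrix. Apart from the standard decompositions of $\mathrm{Sp}_{2n}$, we quote only the Satake isomorphisms, Weyl's denominator formula and Macdonald's identity \eqref{poincare}.

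Several ingredients are borrowed, although we prove them here. The vanishing argument in Section \ref{s:cosets} is that of \cite{MS,Shen}. The kernel in Section \ref{s:unique}, and the use of minors to bound double cosets, come from \cite{KMS,Shen}. For reductive groups Proposition \ref{expansion} belongs to the theory of \cite{Cas,Kato}, and our proof of it is a triangularity argument of the kind used in \cite{HKP}. The wall relations are analogues of the straightening rules for Hall--Littlewood polynomials, which Corato-Zanarella \cite{CZ} has developed for certain symmetric spaces by counting lattices. The determinant in Section \ref{s:norm} is of a familiar type; see \cite{Kr}.

\subsection{}
Let $G=\mathrm{Sp}_{2n}$ and $M=\mathrm{Sp}_{2m}$ with $n>m\ge1$, and put $r=n-m$. The remaining notation, which follows \cite{Shen}, is recalled in Section \ref{s:not}. We prove the two main theorems of \cite{Shen} in the following form.

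\begin{thm}\label{main1}
For every $(\chi,\xi)\in\mathbb C^n\times\mathbb C^m$, the Whittaker--Shintani functions attached to $(\chi,\xi,\psi)$ form a line, spanned by a function $\WW^0$ with $\WW^0(1)=1$. Put $\LL(\bd,\bff)=\int_{X^0}\WW^0(\p^{\bd}x\p^{\bff})\,dx$. For $\bd\in\Lambda_m^+$ and $\bff\in\Lambda_n^+$,
\begin{equation}\label{formula}
\begin{split}
\LL(\bd,\bff)=\zeta(1)^{-m}\prod_{i=1}^m\zeta(2i)\sum_{w\in W_G,\;w'\in W_M}&\mathrm b(w\chi,w'\xi)\,\mathrm d(w\chi)\,\mathrm d'(w'\xi)\\
&\cdot\big((w\chi)^{-1}\delta_{B_G}^{1/2}\big)(\p^{\bff})\,\big((w'\xi)^{-1}\delta_{B_{M^J}}^{1/2}\big)(\p^{\bd}),
\end{split}
\end{equation}
where, with both signs taken in each factor containing $\pm$,
\begin{gather*}
\mathrm d(\chi)=\prod_{i<k}\zeta(\chi_i\pm\chi_k)\prod_i\zeta(\chi_i),\qquad
\mathrm d'(\xi)=\prod_{j<k}\zeta(\xi_j\pm\xi_k)\prod_j\zeta(2\xi_j),\\
\mathrm b(\chi,\xi)^{-1}=\prod_{i<r+j}\zeta(\chi_i-\xi_j+\tfrac12)\prod_{i>r+j}\zeta(\xi_j-\chi_i+\tfrac12)\prod_{i,j}\zeta(\chi_i+\xi_j+\tfrac12)\prod_j\zeta(\xi_j+\tfrac12).
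\end{gather*}
The right side of \eqref{formula} is a Laurent polynomial in the $q^{-\chi_i}$ and $q^{-\xi_j}$, and is read as such where single terms have poles.
\end{thm}

\begin{thm}\label{main2}
The function $\WW^0$ vanishes outside the sets $ZUK_{M^J}\,\p^{\bd}\lambda\p^{\bff}K_G$ with $\bd\in\Lambda_m^+$ and $\bff\in\Lambda_n^+$. For each such pair there are rational numbers $a(\bd')$, independent of $(\chi,\xi,\psi)$ and with $a(\bd)>0$, such that
\[
\WW^0(\p^{\bd}\lambda\p^{\bff})=\sum_{\bd'}a(\bd')\,\LL(\bd',\bff+\bd-\bd').
\]
The sum is over $\bd'\in\Lambda_m^+$ with $\bd'\le\bd$ and $\bff+\bd-\bd'\in\Lambda_n^+$. Moreover $\WW^0(\p^{\bff})=\LL(\mathbf 0,\bff)$.
\end{thm}

The statement in \cite{Shen} also asserts that every $a(\bd')$ is nonnegative. This is false already for $(n,m)=(2,1)$, as Remark \ref{sign} shows. Nonnegativity holds for the inverse system, which expresses $\LL$ through $\WW^0$, and we prove it there.

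Sections \ref{s:cosets} and \ref{s:unique} treat the support, existence and uniqueness. Section \ref{s:iwa} gives the exponential expansion. We apply it to the Jacobi group in Section \ref{s:jac} and to $G$ in Section \ref{s:walls}. Section \ref{s:norm} determines the remaining factor, and Section \ref{s:end} completes the proofs.

\section{Notation}\label{s:not}

Let $F$ be a $p$-adic field with ring of integers $\OO$, uniformizer $\p$ and residue field of odd order $q$. Let $\psi$ be a character of $F$ trivial on $\OO$ but not on $\p^{-1}\OO$. Put $\zeta(s)=(1-q^{-s})^{-1}$. Compact groups have volume $1$.

\medskip\noindent(A) \textbf{Groups.}
We use the antidiagonal symplectic form, so that $B_G=T_GN_G$ is upper triangular. The opposite unipotent group is $\bar N_G$ and the Weyl group is $W_G$. For $H\subset G$ let $H^0$ be the group of its integral points. Put $K_G=G^0$, and let $I_G\subset K_G$ be the Iwahori subgroup of matrices that are upper triangular modulo $\p$. The same notation applies to $M$, embedded as the middle block of $G$.

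The Heisenberg group $J$ is the unipotent radical of the standard parabolic subgroup with Levi factor $\mathrm{GL}_1\times M$ in the middle block $\mathrm{Sp}_{2m+2}$. Its element $J(x,y,z)$ has first row $(1,x_1,\dots,x_m,y_m,\dots,y_1,z)$. Writing $v=(x,y)$ and $\{v,v'\}=x\cdot y'-y\cdot x'$, we have
\[
J(v,z)J(v',z')=J(v+v',z+z'+\{v,v'\}),\qquad g^{-1}J(v,z)g=J(vg,z)\quad(g\in M).
\]
The elements $X(x)=J(x,0,0)$, $Y(y)=J(0,y,0)$ and $Z(z)=J(0,0,z)$ form subgroups $X,Y,Z$. Put
\[
M^J=MJ,\qquad K_{M^J}=K_MJ^0,\qquad \bar I_M=I_MJ^0\subset I_G,\qquad B_{M^J}=B_MYZ.
\]
Let $U$ be the unipotent radical of the standard parabolic subgroup of $G$ with Levi factor $\mathrm{GL}_1^{r-1}\times\mathrm{Sp}_{2m+2}$. Its character $\psi_U(u)=\psi(\sum_{i<r}u_{i,i+1})$ is fixed by $M^J$. We have $N_G=U\cdot Z\cdot N_MY\cdot X$, with unique factorization.

Let $\Delta_i(g)$ be the lower right $i\times i$ minor of $g$, and $\Delta=\Delta_1\cdots\Delta_n$. Multiplication identifies $N_G\times T_G\times\bar N_G$ with the big cell $\Delta\ne0$, as schemes over $\OO$. In particular, if $k\in K_G$ and $\Delta(k)$ is a unit, then the three factors of $k$ are integral.

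\medskip\noindent(B) \textbf{Elements.}
Let $e_1,\dots,e_n$ be the standard basis of $\mathbb Z^n$. We embed $\mathbb Z^m$ as the last $m$ coordinates, with basis $\ep_j=e_{r+j}$, and we also write $\ep_j$ for the basis of $F^m$. Put $e=e_n=\ep_m$. Inequalities between vectors are coordinatewise. The dominant cone is $\Lambda_l^+=\{\mu\in\mathbb Z^l:\mu_1\ge\dots\ge\mu_l\ge0\}$, and $\Lambda^+=\Lambda_m^+\times\Lambda_n^+$. Put
\[
\p^\mu=\mathrm{diag}(\p^{\mu_1},\dots,\p^{\mu_n},\p^{-\mu_n},\dots,\p^{-\mu_1}),\qquad\lambda=X(1,\dots,1).
\]
The root subgroups $u_\gamma$ satisfy $\p^\mu u_\gamma(s)\p^{-\mu}=u_\gamma(\p^{\pr\gamma\mu}s)$. The coordinates $x_j,y_j,z$ of $J$ belong to the roots $e_r-\ep_j$, $e_r+\ep_j$, $2e_r$. For $h=J(x,y,z)$ and $k\ne j$, the group law gives
\begin{align}
X(x)\,u_{\ep_k-\ep_j}(s)&=u_{\ep_k-\ep_j}(s)\,X(x+sx_k\ep_j),\label{c1}\\
h\,u_{2\ep_j}(s)&=u_{2\ep_j}(s)\,J(0,sx_j\ep_j,sx_j^2)\,h,\label{c2}\\
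h\,u_{-2\ep_j}(s)&=u_{-2\ep_j}(s)\,J(sy_j\ep_j,0,-sy_j^2)\,h.\label{c3}
\end{align}

\medskip\noindent(C) \textbf{Representations.}
Put $\alpha_i=q^{-\chi_i}$ and $\beta_j=q^{-\xi_j}$. We view $\chi$ and $\xi$ as unramified characters, with $\chi(\p^{\bff})=\alpha^{\bff}$ and $\xi(\p^{\bd})=\beta^{\bd}$. Laurent polynomials in $\alpha,\beta$ are regarded as functions of $(\chi,\xi)$. We abbreviate the monomials in \eqref{formula} by
\begin{align*}
[\bff]_G&=(\chi^{-1}\delta_{B_G}^{1/2})(\p^{\bff})=\prod_i(q^{n+1-i}\alpha_i)^{-f_i},\\
[\bd]_M&=(\xi^{-1}\delta_{B_{M^J}}^{1/2})(\p^{\bd})=\prod_j(q^{m+\frac32-j}\beta_j)^{-d_j},
\end{align*}
and $[\bd,\bff]=[\bd]_M[\bff]_G$. A parameter is \emph{generic} if $q$, the $\alpha_i$ and the $\beta_j$ are multiplicatively independent.

Let $F^0_\chi$ and $F^0_{\xi}$ be the spherical vectors, equal to $1$ at the identity, of the normalized induced representations $\mathrm{Ind}_{B_G}^G(\chi)$ and $\mathrm{Ind}_{B_{M^J}}^{M^J}(\xi,\psi)$. In the second, $Z$ acts by $\psi$, and $F^0_\xi$ is supported on $B_{M^J}K_{M^J}$. Its restriction to $X$ is the characteristic function of $X^0$.

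Let $\mathcal H_G$ be the spherical Hecke algebra of $G$. Let $\mathcal H_{M^J}$ be the convolution algebra of $K_{M^J}$-bi-invariant functions that transform by $\psi^{-1}$ under $Z$ and have compact support modulo $Z$. They act on $F^0_\chi$ and $F^0_\xi$ by characters $\omega_\chi$ and $\omega_\xi$. We use the Satake isomorphisms, due to Satake \cite{Sat} for $G$ and to Shintani for $M^J$ (see \cite[\S4]{Mu}):
\begin{quote}
The algebras have bases $\varphi_{\bff}$ ($\bff\in\Lambda_n^+$) and $\varphi_{\bd}$ ($\bd\in\Lambda_m^+$), supported on $K_G\p^{\bff}K_G$ and $ZK_{M^J}\p^{\bd}K_{M^J}$. The maps $\varphi\mapsto\omega_\chi(\varphi)$ and $\varphi\mapsto\omega_\xi(\varphi)$ are isomorphisms onto $\mathbb C[\alpha^{\pm1}]^{W_G}$ and $\mathbb C[\beta^{\pm1}]^{W_M}$.
\end{quote}

\medskip\noindent(D) \textbf{Functions.}
An \emph{eigenfunction} on $G$ with parameter $\chi$ is a right $K_G$-invariant function on which $\mathcal H_G$ acts, through right translation, by $\omega_\chi$. Eigenfunctions on $M^J$ are defined in the same way, and are required to transform by $\psi$ under $Z$. In these terms \cite[Definition 2.3]{Shen} reads as follows.

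\begin{define}\label{def}
A \emph{Whittaker--Shintani function} attached to $(\chi,\xi,\psi)$ is a function $\WW$ on $G$ such that
\begin{enumerate}[(i)]
\item $\WW(Z(z)uk'gk)=\psi^{-1}(z)\psi_U(u)\WW(g)$ for $u\in U$, $k'\in K_{M^J}$, $k\in K_G$;
\item $\WW$ is an eigenfunction with parameter $\chi$, and for each $g$ the function $h\mapsto\WW(h^{-1}g)$ on $M^J$ is an eigenfunction with parameter $\xi$.
\end{enumerate}
\end{define}

\section{Double coset decomposition}\label{s:cosets}

The support is controlled by the invariance property alone.

\begin{pro}\label{support}
A function $\WW$ satisfying Definition \ref{def}(i) vanishes outside the sets $ZUK_{M^J}\,\p^{\bd}\lambda\p^{\bff}K_G$ with $(\bd,\bff)\in\Lambda^+$.
\end{pro}

Write $g\sim g'$ when $g'\in K_{M^J}gK_G$.

\begin{lem}\label{reduce}
Let $(\bd,\bff)\in\Lambda^+$, $\mu=\bd+\bff$ and $g\in\p^{\bd}X^0\p^{\bff}$. Then $g\sim\p^{\bd'}\lambda\p^{\mu-\bd'}$ for some $\bd'\le\bd$ with $(\bd',\mu-\bd')\in\Lambda^+$.
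\end{lem}

\begin{proof}
The element $g$ has the form $X(x)\p^\mu$ with $|x_j|\le q^{d_j}$. Among all $x$ that satisfy these bounds and $X(x)\p^\mu\sim g$, choose one with $\prod_j|x_j|$ maximal. The maximum is nonzero, since we may translate on the left by $X^0$. Write $|x_j|=q^{d_j'}$.

The double coset is unchanged if we add to $x_j$ an element whose absolute value is at most one of the numbers
\[
1,\qquad q^{\mu_{r+j}-\mu_r},\qquad |x_k|\quad(k>j),\qquad q^{\mu_{r+j}-\mu_{r+k}}|x_k|\quad(k<j).
\]
For the first two, multiply by $X^0$ on the left or on the right. For the last two, use \eqref{c1} with $u_{\ep_k-\ep_j}(s)\in K_M\cap\p^\mu K_G\p^{-\mu}$.

Since $(\bd,\bff)\in\Lambda^+$, each of these numbers is at most $q^{d_j}$. By maximality, each is then at most $q^{d'_j}$. The resulting inequalities, together with $\mu-\bd'\ge\bff\ge0$, say that $(\bd',\mu-\bd')\in\Lambda^+$. Conjugation by $T_M^0$ gives $X(x)\p^\mu\sim\p^{\bd'}\lambda\p^{\mu-\bd'}$.
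\end{proof}

\begin{proof}[Proof of Proposition \ref{support}]
By the Iwasawa decomposition of $G$ and the Cartan decomposition of $M$, it suffices to consider $h\p^\mu$ with $h=J(x,y,z)$ and $\mu=\bff+\bd$, where $\bff\in\mathbb Z^r\times\{0\}$ and $\bd\in\Lambda_m^+$. Suppose that $\WW(h\p^\mu)\ne0$. We use the identity
\[
\WW(h\,u_\gamma(s)\p^\mu)=\WW(h\p^\mu)\qquad(s\in\p^{\pr\gamma\mu}\OO).
\]
For $\gamma=e_i-e_{i+1}$ with $i<r$, and for $\gamma=2e_r$, it says that $\psi$ is trivial on $\p^{\pr\gamma\mu}\OO$. Hence $\bff\in\Lambda_n^+$.

If $|x_j|>q^{d_j}$, take $\gamma=2\ep_j$ and $s\in\p^{-1}x_j^{-2}\OO$. Then $s\in\p^{2d_j}\OO$ and $sx_j\in\OO$, so \eqref{c2} gives $\psi(sx_j^2)=1$ for all these $s$. This is impossible. In the same way \eqref{c3} rules out $|y_j|>1$. Thus $h\p^\mu\in ZY^0\p^{\bd}X^0\p^{\bff}$, and Lemma \ref{reduce} applies.
\end{proof}

\section{Existence and uniqueness}\label{s:unique}

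The next result proves the first assertion of Theorem \ref{main1}, and reduces the formula to generic parameters.

\begin{pro}\label{unique}
For every $(\chi,\xi)$ the Whittaker--Shintani functions form a line, spanned by a function $\WW^0$ with $\WW^0(1)=1$. Each value $\WW^0(g)$ is a Laurent polynomial in $(\alpha,\beta)$. The polynomials $\WW^0(\p^{\bd}\lambda\p^{\bff})$, $(\bd,\bff)\in\Lambda^+$, are linearly independent.
\end{pro}

\begin{lem}\label{dense}
The parameters that admit a Whittaker--Shintani function with $\WW(1)\neq0$ are Zariski dense in the torus of all $(\alpha,\beta)$.
\end{lem}

\begin{proof}
Write an element of the big cell as $g=u\,Z(z)\,u'\,X(x)\,t\,\bar u$ with $u\in U$, $u'\in N_MY$, $t\in T_G$ and $\bar u\in\bar N_G$. For positive real numbers $\sigma_j$ and $s_i$, put
\[
\KK(g)=\psi_U(u)\psi^{-1}(z)\prod_{j=1}^m|x_j|^{\sigma_j}\prod_{i=1}^n|\Delta_i(g)|^{s_i},
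\]
and extend $\KK$ by zero to $G$. Each $x_j$ becomes regular on $G$ after multiplication by a power of $\Delta$. So, for fixed $\sigma$, the function $\KK$ is locally bounded once all $s_i$ are large. Then
\[
\WW(g)=\int_{K_{M^J}}\int_{K_G}\KK(k'gk)\,dk\,dk'
\]
is defined and satisfies (i).

Put $\chi_i=s_i+\dots+s_n+n+1-i$ and $\xi_j=\sigma_j+\chi_{r+j}+\frac12$, and let $w_0^G\in K_G$ represent the longest Weyl element. Let $\Psi$ be either $h\mapsto\KK(gh^{-1}w_0^G)$ on $G$ or $h\mapsto\KK(hg)$ on $M^J$. It transforms on the left under the relevant Borel subgroup $B$ by $\chi^{-1}\delta_B^{1/2}$ or by $(\xi\psi)^{-1}\delta_B^{1/2}$. Hence integration against $\Psi$ modulo $B$ is a linear form on the span of the translates of the spherical vector. Its value on the translate by $h$ is $\int_K\Psi(kh^{-1})\,dk$, with $K=K_G$ or $K_{M^J}$. This integral is therefore an eigenfunction of $h$, which proves (ii).

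Now fix $\sigma$ and let all $s_i\to\infty$. By dominated convergence, $\WW(1)=\int_{K_G}\KK$ tends to the integral of $\KK$ over $\{k\in K_G:|\Delta(k)|=1\}$. On this set all factors of $k$ are integral, so $\KK=\prod|x_j|^{\sigma_j}$ and the limit is positive. Thus $\WW(1)\ne0$ for every $\sigma$ and all sufficiently large $s$. A Laurent polynomial that vanishes at these parameters vanishes for every $\sigma$ and all $s$, and is therefore zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{unique}]
Let $\|g\|$ be the largest absolute value of an $n\times n$ minor of $g$ that uses the last $r$ rows and $m$ of the middle $2m$ rows. This is invariant under $UJK_M$ on the left and $K_G$ on the right. Write $|\bd|$ for the sum of the coordinates of $\bd$. For $(\bd,\bff)\in\Lambda^+$ and $k\in K_G$,
\[
\|\p^{\bd}k\p^{\bff}\|\le q^{|\bd|+|\bff|}=\|\p^{\bd}\lambda\p^{\bff}\|.
\]
Fix $N$, and let $S$ be the finite set of $(\bd,\bff)\in\Lambda^+$ with $|\bd|+|\bff|\le N$. By this inequality and Proposition \ref{support}, there is a square matrix $A$, indexed by $S$, such that every $\WW$ satisfying (i) has
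\[
\int_{K_G}\WW(\p^{\bd}k\p^{\bff})\,dk=\sum_{(\bd',\bff')\in S}A_{(\bd,\bff),(\bd',\bff')}\,\WW(\p^{\bd'}\lambda\p^{\bff'})\qquad((\bd,\bff)\in S).
\]
If $\WW$ also satisfies (ii), the left side is $\omega_\xi(\varphi_{\bd})\,\omega_\chi(\varphi_{\bff})\,\WW(1)$ times a nonzero constant depending only on $(\bd,\bff)$. The polynomials $\omega_\xi(\varphi_{\bd})\omega_\chi(\varphi_{\bff})$ are linearly independent. By Lemma \ref{dense}, a linear relation among the rows of $A$ would give a relation among them. So $A$ is invertible.

As $N$ is arbitrary, there are Laurent polynomials $P_g$ such that $\WW(g)=P_g(\chi,\xi)\WW(1)$ for every parameter and every Whittaker--Shintani function. Those with $g=\p^{\bd}\lambda\p^{\bff}$ are linearly independent. Put $\WW^0(g)=P_g(\chi,\xi)$. The conditions (i), (ii) and $\WW^0(1)=1$ are identities of Laurent polynomials, each involving finitely many $P_g$. They hold on the dense set of Lemma \ref{dense}, hence everywhere.
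\end{proof}

\section{Eigenfunctions invariant under an Iwahori subgroup}\label{s:iwa}

We treat the two groups together. Let $(\mathbf G,\mathbf B,\mathbf K,\mathbf I,\mathbf W)$ be either
\[
(G,B_G,K_G,I_G,W_G)\qquad\text{or}\qquad(M^J,B_{M^J},K_{M^J},\bar I_M,W_M).
\]
Accordingly, let $l=n$ or $m$, let $\RR=\mathbb C[\alpha^{\pm1}]$ or $\mathbb C[\beta^{\pm1}]$, and let $[\mu]=[\mu]_G$ or $[\mu]_M$. Roots are those of $G$ or of $M$. We write $\eta$ for the parameter, and let $\Phi(g)\in\RR$ be the function $\eta\mapsto F^0_{-\eta}(g)$. Thus $\Phi(\p^\mu g)=[\mu]\Phi(g)$.

\subsection{The expansion}

\begin{pro}\label{expansion}
Let $I$ be a $\mathbf W$-conjugate of $\mathbf I$, and put $E_I(g)=\int_I\Phi(kg)\,dk\in\RR$. Every left $I$-invariant eigenfunction with generic parameter $\eta$ is a linear combination of the functions $g\mapsto E_I(g)(w\eta)$, $w\in\mathbf W$. For dominant $\mu$ we have $E_I(\p^\mu)=[\mu]$.
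\end{pro}

\begin{proof}
We write the proof for $M^J$. For $G$, replace $M$ by $G$ and omit $J$ and its subgroups.

\emph{Step 1. A function $\FF$ on $I\backslash\mathbf G/\mathbf K$ that transforms by $\psi$ under $Z$ is determined by the values $\FF(\p^\mu)$, $\mu\in\mathbb Z^l$.}
The Iwahori decomposition of $M$ gives $\mathbf G=\bigcup_\mu IJ\p^\mu\mathbf K$. Let $L$ and $L'$ be the images of $J^0$ and $\p^\mu J^0\p^{-\mu}$ in $F^{2m}$. Both lattices are self-dual. Conjugating $J(v,z)$ by $J(v',0)$ with $v'\in L\cap L'$ shows that $\FF(J(v,z)\p^\mu)$ is unchanged on multiplication by $\psi(2\{v',v\})$. So it vanishes unless $v\in L+L'$, in which case $J(v,z)\p^\mu\in ZJ^0\p^\mu J^0$.

\emph{Step 2. The $E_I(\p^\mu)$ form a basis of $\RR$.}
The factorization $I=(I\cap\mathbf B)\,X^0\,(I\cap\bar N_M)$ gives
\[
E_I(\p^\mu)=[\mu]\int_{X^0}\int_{I\cap\bar N_M}\Phi(x'\bar u')\,d\bar u\,dx,\qquad x'=\p^{-\mu}x\p^\mu,\quad\bar u'=\p^{-\mu}\bar u\p^\mu.
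\]
For dominant $\mu$ the integrand is $1$. In general it is a scalar multiple of $[\nu]$, where $\bar u'\in N_M\p^\nu K_M$. The largest $i\times i$ minor in the last $i$ rows of $\bar u'$ has absolute value $q^{\nu_1+\dots+\nu_i}$, and one of these minors is $1$. So all partial sums of $\nu$ are nonnegative. If $\nu=0$, then $\bar u'\in K_M$ by the big cell property in (A), and the integrand is the characteristic function of $x'\in X^0$.

It follows that $E_I(\p^\mu)$ is a positive multiple of $[\mu]$ plus a combination of $[\mu']$ with $\mu'$ lexicographically larger. For each such $\mu'$ the set $N_M\p^{\mu'}$ meets $K_M\p^\mu K_M$. Its diagonal entries then show that $\max|\mu'_i|\le\max|\mu_i|$. So the transition matrix is triangular and invertible on each finite box $\max|\mu_i|\le N$.

\emph{Step 3.}
Let $\FF$ be the given eigenfunction. By Step 2 there is a linear form $\ell$ on $\RR$ with $\ell(E_I(\p^\mu))=\FF(\p^\mu)$. By Step 1, $\ell\circ E_I=\FF$. A Hecke operator multiplies $E_I$ by its Satake transform, because $-1\in\mathbf W$. Hence $\ell(QP)=Q(\eta)\ell(P)$ for all $Q\in\RR^{\mathbf W}$ and $P\in\RR$.

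As an $\RR^{\mathbf W}$-module, $\RR$ is generated by $2^ll!=|\mathbf W|$ elements. Indeed, each $\beta_j$ is quadratic over $\mathbb C[\beta_j+\beta_j^{-1}]$, and $\RR^{\mathbf W}$ consists of the symmetric polynomials in the $\beta_j+\beta_j^{-1}$. So the linear forms with the above property form a space of dimension at most $|\mathbf W|$. The evaluations at the $|\mathbf W|$ distinct points $w\eta$ are independent, and therefore span it.
\end{proof}

\subsection{Values next to the dominant cone}

Call $\mu$ \emph{almost dominant} if $\pr\gamma\mu\ge-1$ for every positive root $\gamma$. This implies $\mu\ge0$. The sum of a dominant vector and a vector of zeros and ones is almost dominant. Let $\mathbf N^0$ be $N_G^0$ or $N_M^0J^0$, and put $\FF^\natural(g)=\int_{\mathbf N^0}\FF(ug)\,du$.

\begin{lem}\label{average}
Let $\FF$ be right $\mathbf K$-invariant. If $\mu$ is almost dominant, then
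\begin{equation}\label{av1}
\int_{\mathbf I}\FF(k\p^\mu)\,dk=\FF^\natural(\p^\mu).
\end{equation}
If $\mu$ is dominant and its last coordinate is $0$, then
\begin{equation}\label{av2}
q\int_{\mathbf I}\FF(k\p^{\mu-e})\,dk=\FF^\natural(\p^{\mu-e})-\FF^\natural(\p^\mu)+\sum_{s\in\p^{-1}\OO/\OO}\FF^\natural(u_{2e}(s)\p^\mu).
\end{equation}
\end{lem}

\begin{proof}
Factor $\mathbf I$ as the product of $\mathbf N^0$, the groups $u_{-\gamma}(\p\OO)$ for $\gamma>0$ with $\gamma=2e$ first, and the compact torus. If $\pr\gamma\nu\ge-1$, then $u_{-\gamma}(\p\OO)\p^\nu\subset\p^\nu\mathbf K$. This gives \eqref{av1}.

For $\nu=\mu-e$ only the root $2e$ remains. So the left side of \eqref{av2} is the sum of $\FF^\natural(u_{-2e}(s)\p^{\mu-e})$ over $s\in\p\OO/\p^2\OO$. For $s\in\p\OO^\times$ we use
\[
\begin{pmatrix}1&0\\s&1\end{pmatrix}\begin{pmatrix}\p^{-1}&0\\0&\p\end{pmatrix}
=\begin{pmatrix}1&s^{-1}\\0&1\end{pmatrix}\begin{pmatrix}0&-\p/s\\s/\p&\p\end{pmatrix}
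\]
in the $\mathrm{SL}_2$ of the root $2e$, which commutes with $\p^\mu$. The last matrix is integral, and $s^{-1}$ runs over the nonzero classes of $\p^{-1}\OO/\OO$.
\end{proof}

Write $E_G$ and $E_M$ for $E_{\mathbf I}$ in the two cases, and apply the lemma to $\Phi$. For $G$ we have $\Phi^\natural=\Phi$. For $M^J$ we have $\Phi^\natural(g)=\int_{X^0}\Phi(xg)\,dx$. In both cases
\begin{equation}\label{E1}
E_{\mathbf I}(\p^\mu)=[\mu]\qquad(\mu\text{ almost dominant}).
\end{equation}
Now let $\mu$ be as in \eqref{av2}. For $M^J$, the integrand of $\Phi^\natural(\p^{\mu-e})$ is supported on $x_m\in\p\OO$, so $\Phi^\natural(\p^{\mu-e})=q^{-1}[\mu-e]$. By \eqref{c2}, the sum over $s$ is $[\mu]\sum_s\int_\OO\psi(sx^2)\,dx=[\mu]$. For $G$, the sum over $s$ is $q[\mu]$, and $[-e]_G=q\alpha_n$. Therefore
\begin{equation}\label{E2}
E_M(\p^{\mu-e})=q^{-2}[\mu-e]_M,\qquad E_G(\p^{\mu-e})=(\alpha_n+1-q^{-1})[\mu]_G.
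\end{equation}

\subsection{Relations on a wall}

In the next lemma $\Omega$ is a generic orbit of $W_M$ or of $W_G\times W_M$. Accordingly $[\mu]$ stands for $[\bd]_M$ or $[\bd,\bff]$. A function on $\Omega$ is \emph{odd} under a reflection if the reflection changes its sign.

\begin{lem}\label{wall}
Let $C$ be a function on $\Omega$, and put $\ell(P)=\sum_{\eta\in\Omega}C(\eta)P(\eta)$. Let $\gamma$ be a simple root and $P$ a Laurent polynomial. If $\ell(P\cdot[\mu])=0$ for all dominant $\mu$ with $\pr\gamma\mu=0$, then $CP$ is odd under $s_\gamma$.
\end{lem}

\begin{proof}
These $\mu$ form a monoid that spans the hyperplane $\gamma^\perp$. Each $\eta\in\Omega$ defines a character $\mu\mapsto[\mu](\eta)$ of it. By genericity, $\eta$ and $w\eta$ define the same character exactly when $w$ fixes $\gamma^\perp$ pointwise, that is, when $w\in\{1,s_\gamma\}$. Now use the linear independence of characters.
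\end{proof}

\section{Restriction to the Jacobi group}\label{s:jac}

In Sections \ref{s:jac}--\ref{s:norm} the parameter $(\chi,\xi)$ is generic and $\WW=\WW^0$. We first compute $\WW$ on $M^J$, where the answer is Macdonald's formula for the Jacobi group. Put
\[
c(\xi)=\prod_{\gamma>0}\frac{1-q^{-1}\beta^\gamma}{1-\beta^\gamma},
\]
where $\gamma$ runs over the positive roots $\ep_j\pm\ep_k$ ($j<k$) and $2\ep_j$ of $M$. Macdonald's identity \cite[Theorem 2.8]{Mac} for this root system states that
\begin{equation}\label{poincare}
\sum_{w'\in W_M}c(w'\xi)=\prod_{i=1}^m\frac{1-q^{-2i}}{1-q^{-1}}.
\end{equation}

\begin{pro}\label{macdonald}
For $\bd\in\Lambda_m^+$,
\[
\WW(\p^{\bd})=\zeta(1)^{-m}\prod_{i=1}^m\zeta(2i)\sum_{w'\in W_M}c(w'\xi)\,[\bd]_M(w'\xi).
\]
\end{pro}

\begin{proof}
The function $h\mapsto\WW(h^{-1})$ is a $K_{M^J}$-bi-invariant eigenfunction, and $\WW(\p^\mu)$ is $W_M$-invariant in $\mu\in\mathbb Z^m$. So Proposition \ref{expansion} gives $\WW(\p^\mu)=\ell'(E_M(\p^\mu))$, where $\ell'(P)=\sum_{w'}C'(w'\xi)P(w'\xi)$ for some function $C'$.

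Let $\gamma$ be a simple root, and let $\bd$ be dominant with $\pr\gamma\bd=0$. If $\gamma=\ep_j-\ep_{j+1}$, then $\WW(\p^{\bd+\ep_{j+1}})=\WW(\p^{\bd+\ep_j})$. If $\gamma=2e$, then $\WW(\p^{\bd-e})=\WW(\p^{\bd+e})$. By \eqref{E1} and \eqref{E2}, Lemma \ref{wall} applies with $P=[\ep_{j+1}]_M-[\ep_j]_M$ or $P=q^{-2}[-e]_M-[e]_M$. Up to a nonzero constant,
\[
P=\beta_{j+1}^{-1}(1-q^{-1}\beta^{-\gamma})\qquad\text{or}\qquad P=\beta_m(1-q^{-1}\beta^{-\gamma}).
\]
Thus $C'P$ is odd under $s_\gamma$. So is $cP$, since it is an $s_\gamma$-invariant function divided by $\beta_{j+1}-\beta_j$ or by $\beta_m^{-1}-\beta_m$. As $cP$ has no zero on the orbit, $C'/c$ is invariant under every simple reflection, hence constant. The constant is determined by $\WW(1)=1$ and \eqref{poincare}.
\end{proof}

\section{Formula for generic $(\chi,\xi)$}\label{s:walls}

The walls of $\Lambda_n^+$ give the formula up to a factor that depends only on $w'$.

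\begin{pro}\label{generic}
There are numbers $\kappa(w')$ such that, for all $(\bd,\bff)\in\Lambda^+$,
\[
\LL(\bd,\bff)=\sum_{w,w'}\kappa(w')\,\mathrm b(w\chi,w'\xi)\,\mathrm d(w\chi)\,\mathrm d'(w'\xi)\;[\bd,\bff](w\chi,w'\xi).
\]
\end{pro}

Here and in the next section we put $\theta=q^{-1/2}$ and write $\mathrm b=\prod_j(1-\theta\beta_j)\prod_ib_i(\alpha_i)$, where
\begin{equation}\label{bi}
b_i(a)=\prod_{k=1}^m(1-\theta a\beta_k)\prod_{k>i-r}(1-\theta a/\beta_k)\prod_{k<i-r}(1-\theta\beta_k/a)\qquad(1\le k\le m).
\end{equation}

\begin{proof}
Let $w_0\in K_M$ represent the longest element of $W_M$, and consider
\[
(h,g)\longmapsto\int_{I_G}\WW(h^{-1}w_0kg)\,dk\qquad(h\in M^J,\ g\in G).
\]
This is an eigenfunction in each variable. It is left $I_G$-invariant in $g$. Since $\bar I_M\subset I_G$, it is left $w_0\bar I_Mw_0^{-1}$-invariant in $h$. Apply Proposition \ref{expansion} in both variables, put $h=\p^{\bd}$, and use $\p^{-\bd}w_0=w_0\p^{\bd}$. We obtain a function $C$ on the orbit of $(\chi,\xi)$ such that, with $\ell$ as in Lemma \ref{wall},
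\begin{equation}\label{exp}
\int_{I_G}\WW(\p^{\bd}kg)\,dk=\ell\big([\bd]_M\,E_G(g)\big)\qquad(\bd\in\Lambda_m^+,\ g\in G).
\end{equation}
For dominant $\bd$, conjugation by $\p^{\bd}$ sends $Z^0N_M^0Y^0$ into $K_{M^J}$ and $U^0$ into $\ker\psi_U$. So the function $\FF(g)=\WW(\p^{\bd}g)$ has $\FF^\natural(g)=\int_{X^0}\WW(\p^{\bd}xg)\,dx$. Now \eqref{av1} and \eqref{E1} give
\begin{equation}\label{exp2}
\LL(\bd,\bff)=\ell([\bd,\bff])\qquad(\bd\text{ dominant},\ \bff\text{ almost dominant}).
\end{equation}

It remains to show that $C/(\mathrm b\,\mathrm d)$ is $W_G$-invariant. Fix a simple root $\gamma$ of $G$. From now on let
\[
\bd\in(m,m-1,\dots,1)+\Lambda_m^+,\qquad\bff\in\Lambda_n^+,\qquad\pr\gamma\bff=0.
\]
We shall find $P$, with no zero on the orbit, such that
\begin{equation}\label{goal}
\ell(P\cdot[\bd,\bff])=0\text{ for all these }(\bd,\bff),\qquad P\,\mathrm b\,\mathrm d\text{ is odd under }s_\gamma.
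\end{equation}
The shift in $\bd$ only multiplies $P$ by a monomial in $\beta$. So Lemma \ref{wall} will show that $CP$ is odd as well, and the ratio $C/(\mathrm b\,\mathrm d)$ will be $s_\gamma$-invariant. Note that $\alpha_{i+1}^{-1}\mathrm d$ is odd under $s_{e_i-e_{i+1}}$, and that $(1+\alpha_n)\mathrm d$ is odd under $s_{2e}$.

Conjugation by $\p^{-\ep_j}$ multiplies the coordinate $x_j$ of $X$ by $\p$. Hence, for $S\subset\{1,\dots,m\}$ and $\ep_S=\sum_{j\in S}\ep_j$, the mean of $\WW(\p^{\bd}X(x)\p^{\bff})$ over the $x\in\OO^m$ with $x_j\in\p\OO$ for all $j\in S$ is
\begin{equation}\label{shift}
\LL(\bd-\ep_S,\bff+\ep_S)=\ell\Big([\bd,\bff]\prod_{j\in S}\tau_j\Big),\qquad\tau_j=[-\ep_j,\ep_j]=\frac{\beta_j}{\theta\alpha_{r+j}}.
\end{equation}
Here \eqref{exp2} applies because $\bd-\ep_S$ is dominant and $\bff+\ep_S$ is almost dominant.

\medskip\noindent\textbf{Case a:} $\gamma=e_i-e_{i+1}$ with $i<r$.
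For $s\in\p^{-1}\OO$, inserting $u_\gamma(s)$ before $\p^{\bff+e_{i+1}}$ leaves $\WW(\p^{\bd}x\p^{\bff+e_{i+1}})$ unchanged, and also multiplies it by $\psi(s)$. So $\LL(\bd,\bff+e_{i+1})=0$. Since $b_i=b_{i+1}$, \eqref{goal} holds with $P=\alpha_{i+1}^{-1}$.

\medskip\noindent\textbf{Case b:} $\gamma=e_i-e_{i+1}$ with $i=r+j$ and $0\le j<m$.
Set $x_0=1$ and $\tau_0=\beta_0=0$. The group $u_\gamma(\OO)$ commutes with $\p^{\bff}$. By \eqref{c1}, or by $u_\gamma(s)=X(s\ep_1)$ if $j=0$, the value $\WW(\p^{\bd}X(x)\p^{\bff})$ is unchanged when we add an element of $x_j\OO$ to $x_{j+1}$. So if $x_j$ is a unit, its means over $x_{j+1}\in\OO$ and over $x_{j+1}\in\p\OO$ agree. Integrate this over $x_j\in\OO\smallsetminus\p\OO$ (when $j\geq 1$) and over the other coordinates. By \eqref{shift} we get the first half of \eqref{goal}, with
\[
P=(1-q^{-1}\tau_j)(1-\tau_{j+1})
=-\frac{\beta_{j+1}}{\theta\alpha_{i+1}}\Big(1-\frac{\theta\beta_j}{\alpha_i}\Big)\Big(1-\frac{\theta\alpha_{i+1}}{\beta_{j+1}}\Big).
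\]
The second half follows from the identity
\[
b_i(a)(1-\theta\beta_j/a)=b_{i+1}(a)(1-\theta a/\beta_{j+1}),
\]
which is immediate from \eqref{bi}.

\medskip\noindent\textbf{Case c:} $\gamma=2e$.
Since $d_m\ge1$, \eqref{c2} gives
\[
\WW(\p^{\bd}X(x)u_{2e}(s)g)=\psi^{-1}(sx_m^2)\,\WW(\p^{\bd}X(x)g)\qquad(s\in\p^{-1}\OO,\ x\in\OO^m).
\]
The sum of $\psi^{-1}(sx_m^2)$ over $s\in\p^{-1}\OO/\OO$ is $q$ if $x_m\in\p\OO$, and $0$ otherwise. So for $\FF(g)=\WW(\p^{\bd}g)$ and $\mu=\bff$, the sum in \eqref{av2} equals $\LL(\bd-e,\bff+e)$.

For $g=\p^{\bff-e}$ we have $u_{2e}(s)g\in gK_G$. The same identity then shows that $\WW(\p^{\bd}X(x)g)=0$ unless $x_m\in\p\OO$. Thus $\FF^\natural(\p^{\bff-e})=q^{-1}\LL(\bd-e,\bff)$. We evaluate the left side of \eqref{av2} by \eqref{exp} and \eqref{E2}, and the right side by \eqref{exp2}:
\[
\ell\big((q\alpha_n+q-1)[\bd,\bff]\big)=\ell\big((\alpha_n\tau_m-1+\tau_m)[\bd,\bff]\big).
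\]
This is the first half of \eqref{goal}, with
\[
P=(1+\alpha_n)(1-q^{-1}\tau_m)=(1+\alpha_n)(1-\theta\beta_m/\alpha_n).
\]
The second half holds because $b_n(a)(1-\theta\beta_m/a)=\prod_k(1-\theta\beta_ka)(1-\theta\beta_k/a)$ is invariant under $a\mapsto a^{-1}$.
\end{proof}

\section{Normalization}\label{s:norm}

To find $\kappa(w')$ we shall put $\bff=\mathbf 0$. This requires one sum over $W_G$.

\begin{pro}\label{det}
We have $\mathrm d'(\xi)\sum_{w\in W_G}\mathrm b(w\chi,\xi)\,\mathrm d(w\chi)=c(\xi)$.
\end{pro}

\begin{proof}
Let $\rho_i=n-i+\frac12$, and put
\[
h_i(a)=a^{-\rho_i}-a^{\rho_i},\qquad g_i(a)=a^{-\rho_i}b_i(a)-a^{\rho_i}b_i(a^{-1}).
\]
Weyl's denominator formula of type $B_n$ says that $\det(h_i(\alpha_k))=\alpha^{-\rho}/\mathrm d(\chi)$. Hence
\[
D:=\sum_{w\in W_G}\Big(\mathrm d\prod_ib_i(\alpha_i)\Big)(w\chi,\xi)=\frac{\det(g_i(\alpha_k))}{\det(h_i(\alpha_k))}.
\]
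For $i\le r$, $b_i$ is a polynomial of degree $2m<2\rho_i$ with constant term $1$. So $g_i$ is $h_i$ plus a combination of the $h_k$ with $k>i$. For $i>r$, all exponents of $a$ in $g_i$ lie in $[\frac12-m,m-\frac12]$. So $g_i$ is a combination of the $h_k$ with $k>r$.

Thus $D$ is the determinant of the matrix that expresses $g_{r+1},\dots,g_n$ through $h_{r+1},\dots,h_n$. That is,
\[
D=\frac{\det(g_{r+j}(a_k))_{j,k\le m}}{\det(h_{r+j}(a_k))_{j,k\le m}}
\]
for any $a_1,\dots,a_m$ that make the denominator nonzero. Take $a_k=\theta\beta_k$. By \eqref{bi}, $b_{r+j}(a_k^{-1})=0$ for all $k$, and $b_{r+j}(a_k)=0$ for $k<j$. The numerator is therefore triangular, and the denominator formula of type $B_m$ gives
\[
D=\frac{\prod_{j,k}(1-q^{-1}\beta_j\beta_k)\prod_{j<k}(1-q^{-1}\beta_j/\beta_k)(1-\beta_j/\beta_k)}
{\prod_j(1-\theta\beta_j)\prod_{j<k}(1-q^{-1}\beta_j\beta_k)(1-\beta_j/\beta_k)}.
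\]
So $D\prod_j(1-\theta\beta_j)=\prod_{\gamma>0}(1-q^{-1}\beta^\gamma)=c(\xi)/\mathrm d'(\xi)$.
\end{proof}

\section{The formula for the normalized Whittaker--Shintani function}\label{s:end}

\begin{proof}[Proof of Theorem \ref{main1}]
Existence and uniqueness were proved in Proposition \ref{unique}. Let $(\chi,\xi)$ be generic. Since $X^0\subset K_G$, Propositions \ref{generic} and \ref{det} give
\[
\WW^0(\p^{\bd})=\LL(\bd,\mathbf 0)=\sum_{w'}\kappa(w')\,c(w'\xi)\,[\bd]_M(w'\xi)\qquad(\bd\in\Lambda_m^+).
\]
Compare this with Proposition \ref{macdonald}. By the linear independence of characters, $\kappa(w')=\zeta(1)^{-m}\prod_{i=1}^m\zeta(2i)$ for every $w'$. This proves \eqref{formula} for generic parameters.

The right side of \eqref{formula} is a rational function of $(\alpha,\beta)$, and the left side is a Laurent polynomial by Proposition \ref{unique}. Generic parameters are dense, so the two sides are identical.
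\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The support is given by Proposition \ref{support}, and $\WW^0(\p^{\bff})=\LL(\mathbf 0,\bff)$ because $X^0\subset K_{M^J}$. Fix $\mu=\bd+\bff$, and partition $X^0$ into compact open sets according to the double coset $K_{M^J}\p^{\bd}x\p^{\bff}K_G$. By Lemma \ref{reduce},
\[
\LL(\bd,\mu-\bd)=\sum_{\bd'\le\bd,\ (\bd',\mu-\bd')\in\Lambda^+}v(\bd,\bd')\,\WW^0(\p^{\bd'}\lambda\p^{\mu-\bd'}),
\]
where the volumes $v(\bd,\bd')\ge0$ are rational and independent of $(\chi,\xi,\psi)$. If all coordinates of $x$ are units, conjugation by $T_M^0$ allows us to take $\bd'=\bd$. So $v(\bd,\bd)\ge(1-q^{-1})^m$. For fixed $\mu$ this is a finite triangular system with positive diagonal. Its inverse gives the numbers $a(\bd')$, with $a(\bd)=v(\bd,\bd)^{-1}>0$.
\end{proof}

\begin{rem}\label{sign}
Let $(n,m)=(2,1)$, $\bd=1$ and $\bff=(1,0)$. Splitting the integral $\LL(\bd,\bff)$ into $x\in\OO^\times$ and $x\in\p\OO$ gives
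\[
\WW^0(\p^{\bd}\lambda\p^{\bff})=\frac q{q-1}\,\LL(1,(1,0))-\frac1{q-1}\,\LL(0,(1,1)).
\]
The two functions of $(\chi,\xi)$ on the right are linearly independent, by the last assertion of Proposition \ref{unique}. So the coefficients are unique, and $a(0)$ is negative.
\end{rem}

\end{document}
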